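\documentclass[12pt]{article}
\usepackage[a4paper,left=30mm,right=20mm,top=20mm,bottom=20mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\be}{{\mathbf e}}

\title{Uniqueness of the TMD gluon density determined from non-prompt
$J/\psi+\mu$ and $J/\psi+J/\psi$ production at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We study whether two different transverse momentum dependent (TMD) gluon densities can give the same spectra of non-prompt $J/\psi+\mu$ or $J/\psi+J/\psi$ pairs. In leading-order $k_T$-factorization with the CCFM choice of the factorization scale, we prove that the fully differential fiducial cross section fixes the entire $k_T$ dependence of the density in each proton. No parametrization or evolution equation is assumed. Both gluons are off shell, and the quark mass, decay kinematics and acceptance cuts are kept exactly. The result survives an unknown admixture of gluon splitting and quark annihilation. We also show that the quark-level spectra in transverse momenta, $\Delta\phi$, $|\Delta y|$, pair mass and pair rapidity are not sufficient, since they possess an exact ambiguity. We derive an azimuthal asymmetry that is sensitive to this ambiguity and measures the difference between the mean virtualities of the two gluons.

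\vspace{0.8cm}
\noindent PACS number(s): 12.38.-t, 12.38.Bx, 13.25.Hw, 02.30.Zz

\newpage

The ATLAS and LHCb Collaborations have measured correlations between two $b$-hadrons in the $J/\psi+\mu$ and $J/\psi+J/\psi$ decay channels\cite{1,2}. Baranov, Lipatov and Malyshev\cite{3} compared these data with $k_T$-factorization\cite{4,5} predictions for four transverse momentum dependent (TMD) gluon densities and found that the data discriminate between them. It had been argued earlier, with numerical illustrations, that the $p_T$ and $\Delta\phi$ spectra of $b\bar b$ pairs in bins of mass and rapidity allow one to map the density\cite{6}. Since then, $b$-hadron production has been calculated at NNLO in collinear factorization\cite{7}, the LHCb correlations have been described with gluon saturation and Sudakov effects\cite{8}, and new parametrizations of TMD gluon densities have appeared\cite{9}.

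Agreement of a model with the data does not exclude a quite different density with the same predictions. Such invisible components exist for generalized parton distributions\cite{10} and have been found in pixel-based TMD extractions\cite{11}. The closest uniqueness result known to us concerns the dipole amplitude in deep inelastic scattering\cite{12,13}. It is proved for massless quarks, with the kernel replaced by a truncation of its large-dipole expansion\cite{13}. In $pp$ collisions the density enters twice, the two gluon transverse momenta are not observed separately, and the quarks are seen only through decays within a limited acceptance. The aim of this article is to prove uniqueness in this setting with the complete leading-order massive kernel, and to identify an observable missing from the existing analyses. This extends the test of\cite{3} from four given densities to arbitrary ones. Our results are analytic and concern exact cross sections; no fit is performed.

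The calculation has three ingredients: the production of the quark pair, its fragmentation and decay, and the backgrounds. We specify them in turn.

First, consider the subprocess $g^*+g^*\to b(p_1)+\bar b(p_2)$ with quark mass $m>0$. Bold letters denote Euclidean transverse vectors. The gluons carry $\bk_1$ and $\bk_2$, and $k_i=|\bk_i|$. The pair momentum $P=p_1+p_2$ has mass $M>2m$, rapidity $Y$ and transverse part $\bQ=\bk_1+\bk_2$. We put $\nu=M^2+Q^2$, so that $x_{1,2}=\sqrt{\nu/s}\,e^{\pm Y}$. The cross section is
\begin{equation}
 \frac{d\sigma}{dy_1d^2\bp_1\,dy_2d^2\bp_2}=\frac{\alpha_s^2(\mu_R^2)}{16\pi^2}
 \int d^2\bk_1\,f(x_1,k_1^2,\mu^2)\,f(x_2,k_2^2,\mu^2)\,H ,
 \label{xs}
\end{equation}
where $\int dk^2 f$ corresponds to $xg(x)$. In terms of the light-cone fractions $z=p_1^+/P^+$ and $z'=p_1^-/P^-$, the known squared amplitude\cite{4,5} reads
\begin{equation}
\begin{gathered}
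 H=3H_n-\frac13H_a,\qquad
 H_a=\frac1{D_1D_2}-\frac{(X_1+X_2)^2}{k_1^2k_2^2},\\
 H_n=\frac{z-z'}{M^2}\left(\frac1{D_1}-\frac1{D_2}\right)+\frac2{\nu M^2}-\frac{X_1^2+X_2^2}{k_1^2k_2^2},
\end{gathered}
\label{H}
\end{equation}
with
\begin{equation}
\begin{gathered}
 D_i=m^2+(\bp_i-\bk_1)^2+a_i,\qquad a_1=\nu(1-z)z',\qquad a_2=\nu z(1-z'),\\
 X_{1,2}=\frac12-\frac{a_{1,2}}{D_{1,2}}\pm\frac{\gamma}{M^2},\\
 \gamma=\tfrac12(D_2-D_1+k_1^2-k_2^2)+z'(\nu-k_1^2)-z(\nu-k_2^2).
\end{gathered}
\label{D}
\end{equation}
Here $H_n$ is the sum of the squares of the two colour-ordered amplitudes and $H_a$ is the square of their sum. Hence $0\le H_a\le2H_n$. Since $D_i\ge m^2$, we also have $H_n\le 1/(m^2M^2)+2/(\nu M^2)$, so $H$ is bounded. The mass-shell conditions give
\begin{equation}
 \nu z'=D_1+g_1,\qquad \nu(1-z)=D_1+g_2,\qquad g_i=\bk_i\cdot(2\bp_i-\bk_i).
 \label{g}
\end{equation}

At fixed $P$, the final state is described by the unit vector $\vec n$ along the quark momentum in the Collins-Soper frame\cite{14}, with polar angle $\theta$ and azimuth $\phi$. We take the $x$ axis along $\bQ$ and set $\beta^2=1-4m^2/M^2$. Then
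\begin{equation}
 z,\,z'=\frac12+\frac{\beta\,(Qn_x\pm Mn_z)}{2\sqrt\nu},\qquad
 \bp_{1,2}=\frac{\bQ}2\pm\frac\beta2\,(\sqrt\nu\,n_x,\,Mn_y).
 \label{CS}
\end{equation}
With $\boldsymbol\kappa=(\bk_1-\bk_2)/2$ and $\Lambda=M^2+k_1^2+k_2^2$, equations (\ref{g}) and (\ref{CS}) lead to
\begin{equation}
 D_{1,2}=\frac\Lambda2\,(1\mp\vec w\cdot\vec n),\qquad
 \vec w=\frac\beta\Lambda\,(2\sqrt\nu\,\kappa_x,\ 2M\kappa_y,\ M\sqrt\nu).
 \label{w}
\end{equation}
Positivity of $D_i$ implies $|\vec w|<1$.

We use the scale $\mu^2=\nu$ of the Catani-Ciafaloni-Fiorani-Marchesini (CCFM) approach\cite{15}. The uniqueness proof works equally for any $\mu$ that depends only on $P$. The density is an arbitrary non-negative function that gives a finite cross section, is bounded in $k$ at fixed $x$ and $\mu$, and vanishes above a cutoff $k_{\max}$. The cutoff may be as large as one likes, for example $\sqrt s$.

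The second ingredient is the passage from quarks to the observed particles. Each quark turns independently into a $b$-hadron of a common mass $m_B$, which takes a fraction of its three-momentum. The distribution of this fraction is known and its support reaches unity, as for the Peterson function\cite{16}. The unpolarized hadron then yields a $J/\psi$ or a muon isotropically in its rest frame, with a known energy spectrum that may include feed-down and cascade decays. Four-velocities form a hyperbolic space with distance $r$ given by $\cosh r=v\cdot v'$. If $S_r$ is the average over spheres of radius $r$, the decay maps a hadron distribution $F$ to
\begin{equation}
 WF=\int_0^{r_0}d\rho(r)\,S_rF .
 \label{W}
\end{equation}
The positive measure $\rho$ is the rest-frame spectrum, $\cosh r$ is the energy of the daughter divided by its mass, and $r_0>0$ is the endpoint.

The two particles are detected with known positive efficiencies in regions $\Omega_1$ and $\Omega_2$ of velocity space. These are open, connected and unbounded, as is the case for a rapidity window with a lower cut on $p_T$. By a truncated cone we mean the set of three-momenta whose direction lies in an open set and whose length exceeds a given value. Let $V_i$ be the union of all truncated cones in which the hadron velocity stays at distance less than the corresponding $r_0$ from $\Omega_i$. We call $P$ {\it visible} if it is the total momentum of two quarks with $\vec p_1\in V_1$ and $\vec p_2\in V_2$.

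Finally, there are two kinds of background. The double parton scattering term is taken to be subtracted, using the product of the single-particle spectra and a given $\sigma_{\rm eff}$. Processes in which the pair comes from one virtual gluon, such as quark annihilation or $g^*\to b\bar b$ in a final-state shower, need not be known. Their cross section is a tensor independent of $\vec n$, contracted with $p_1^\mu p_2^\lambda+p_2^\mu p_1^\lambda-g^{\mu\lambda}M^2/2$. If $\mu_R$ depends only on $P$, they therefore add to (\ref{xs}) a polynomial in $\vec n$ of degree at most two.

We can now state the main result.

\medskip\noindent
{\bf (A)} {\it Let two densities $f$ and $\tilde f$ give the same fully differential $J/\psi+\mu$ cross section, or the same fully differential $J/\psi+J/\psi$ cross section, on $\Omega_1\times\Omega_2$. Then, for almost every visible $P$ and almost all $\bk_1+\bk_2=\bQ$,
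\begin{equation}
 \tilde f(x_1,k_1^2,\mu^2)\,\tilde f(x_2,k_2^2,\mu^2)=f(x_1,k_1^2,\mu^2)\,f(x_2,k_2^2,\mu^2).
 \label{A1}
\end{equation}
If the densities are positive below $k_{\max}$ and $0<Q<k_{\max}$, then for almost all $k$
\begin{equation}
 \tilde f(x_1,k^2,\mu^2)=C\,f(x_1,k^2,\mu^2),\qquad
 \tilde f(x_2,k^2,\mu^2)=C^{-1}f(x_2,k^2,\mu^2),
 \label{A2}
\end{equation}
with $C$ independent of $k$. If $\mu_R$ depends only on $P$, the same holds when the two predictions include arbitrary and different single-gluon backgrounds.}

\medskip
The factor $C(x_1,x_2)$ cancels in (\ref{xs}), so (\ref{A2}) cannot be sharpened at a single collision energy. Normalized cross sections leave one more overall constant free and still fix both shapes. For LHCb with $2<y^{J/\psi}<4.5$ and $p_T^{J/\psi}>2$~GeV, the sets $V_i$ contain all hadron momenta with rapidity above $2$, pseudorapidity below $4.5$ and $p_T>3.5$~GeV. For instance, two nearly back-to-back quarks with $m=4.75$~GeV, $p_T=5$~GeV and $y=4$ form a visible pair. At $\sqrt s=8$~TeV it has $x_1\simeq0.09$ and $x_2\simeq3\cdot10^{-5}$.

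The core of the proof is the following property of the off-shell kernel. We write $\bk=\bk_1$.

\medskip\noindent
{\bf (B)} {\it Fix $P$ with $M>2m$, and let $G(\bk)$ be a real integrable function of bounded support, of either sign. If $I(\vec n)=\int d^2\bk\,G(\bk)H(\vec n,\bk)$ equals a polynomial of degree at most two on a non-empty open part of the sphere, then $G=0$ almost everywhere.}

\medskip
To prove (B) we turn $I$ into a Newton potential whose sources lie on the surfaces $\pm\vec w(\bk)$. The potential vanishes off these surfaces, and this forces $G$ to obey an elliptic equation\footnote{The tools are classical. Axially symmetric potentials are discussed in\cite{17}. Analytic regularity was combined with bounded support to prove injectivity of Radon transforms in\cite{18}.}.

By (\ref{H})--(\ref{w}), $N=HD_1^2D_2^2$ is a polynomial in $\vec n$ of degree at most six. It is bounded on the sphere for bounded $\bk$, and so are its finitely many spherical harmonic coefficients. They are analytic in $\bk$ for $\bk\ne0,\bQ$. Thus $I$ is real analytic and equals the polynomial on the whole sphere. Since $D_1+D_2=\Lambda$,
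\begin{equation}
 H=\frac{N_1}{D_1^2}+\frac{N_2}{D_2^2},\qquad N_i=\frac{N(\Lambda+2D_i)}{\Lambda^3},\qquad
 N_1\big|_{D_1=0}=-\frac83\,\frac{a_1^2}{k_1^2k_2^2}.
 \label{res}
\end{equation}
The last relation refers to complex $\vec n$ with $\vec n^{\,2}=1$, to which all our polynomial identities extend.

The ratios $w_x/w_z$ and $w_y/w_z$ are linear coordinates on the $\boldsymbol\kappa$ plane. Hence $\vec w(\bk)$ is an embedded analytic surface in the half $w_z>0$ of the unit ball, and each ray from the origin meets it at most once. Let $\Sigma$ be the compact set of points $\pm\vec w(\bk)$ with $\bk$ in the support of $G$. Its complement in the ball is connected. Indeed, any point off $\Sigma$ can be moved radially either to the origin or to a thin outer shell, and these two are joined through the plane $w_z=0$.

Fix $\bk_0\ne0,\bQ$. Choose a point of the sphere such that the chord from it through $\vec w(\bk_0)$ is not tangent to the surface there. In axes where this point is the south pole, introduce stereographic coordinates $\zeta\in\mathbb R^2$ by $\vec n=(2\zeta,1-\zeta^2)/\omega$, with $\omega=1+\zeta^2$. In these axes
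\begin{equation}
\begin{gathered}
 \omega\,(1-\vec w\cdot\vec n)=(1+w_3)\,\Delta,\qquad \Delta=(\zeta-\alpha)^2+h^2,\\
 \alpha=\frac{(w_1,w_2)}{1+w_3},\qquad h=\frac{\sqrt{1-\vec w^{\,2}}}{1+w_3}.
\end{gathered}
\end{equation}
This identifies the ball analytically with the half-space $h>0$, and chords from the pole become vertical lines. Our surface is therefore not vertical at $\bk_0$. Let $(\alpha_i,h_i)$, $i=1,2$, be the images of $\pm\vec w(\bk)$, and write $\omega D_i=\lambda_i(\bk)\Delta_i$ with $\lambda_i>0$. Then
\begin{equation}
 \omega^5H=\sum_{i=1,2}\frac{\Pi_i(\zeta,\bk)}{\Delta_i^2},\qquad \Pi_i=\frac{\omega^7N_i}{\lambda_i^2},
 \label{Pi}
\end{equation}
where $\Pi_i$ are polynomials in $\zeta$ of degree at most $14$.

For any such polynomial $\Pi$ there is a real differential operator $\cal D$ in $(\alpha,h)$, of order at most $29$ and independent of $\zeta$, such that
\begin{equation}
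 (\nabla_\zeta^2)^{14}\,\frac{\Pi(\zeta)}{\Delta^2}={\cal D}\,\frac1\Delta,\qquad
 {\rm sym}\,{\cal D}=-\frac{\eta_h}{2h}\,(\eta^2)^{14}\,\Pi\!\left(\alpha+\frac{h\eta_h\,\eta}{\eta^2}\right).
 \label{sym}
\end{equation}
Its coefficients are analytic for $h>0$ and linear in $\Pi$. The symbol is the part of order $29$, with $(\partial_\alpha,\partial_h)$ replaced by $(\eta,\eta_h)$.

To derive (\ref{sym}), use $\Delta^{-2}=-(2h)^{-1}\partial_h\Delta^{-1}$ and the Fourier transform of $\Delta^{-1}$ in $\zeta$, which is $2\pi e^{-i\xi\cdot\alpha}K_0(h|\xi|)$. Multiplication by $(\zeta-\alpha)_j$ acts on the factor multiplying the exponential as $i\partial/\partial\xi_j$. On functions of $h|\xi|$ one has $\partial/\partial\xi_j=(\xi_j/\xi^2)\,h\partial_h$. By induction, a monomial of degree $d\le14$ in $\zeta-\alpha$ produces terms $q(\xi)(\xi^2)^{-d}(h\partial_h)^rK_0$, with $r\le d$ and $q$ a homogeneous polynomial of degree $d$. The factor $(\xi^2)^{14}$ clears the denominators, and $\xi$ can then be replaced by $i\partial_\alpha$. Such a term has total order $29-d+r$, and the terms with $r=d$ give the stated symbol. The two sides of the first identity thus have equal transforms for $\xi\ne0$ and differ by a polynomial. Both vanish at infinity, so they are equal.

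Let ${\cal D}_i$ correspond to $\Pi_i$, and define a distribution $T$ supported on $\Sigma$ by
\begin{equation}
 \langle T,\chi\rangle=\sum_{i=1,2}\int d^2\bk\;G(\bk)\,({\cal D}_i\chi)\big(\alpha_i(\bk),h_i(\bk)\big).
\end{equation}
The function $\omega^5I$ is a polynomial in $\zeta$ of degree at most ten. Applying $(\nabla_\zeta^2)^{14}$ to it gives $\langle T,\Delta^{-1}\rangle=0$ for every $\zeta$.

Now regard $h$ as the radius in the second factor of $\mathbb R^2\times\mathbb R^2$, and $T$ as a rotationally symmetric source in $\mathbb R^4$. Its Newton potential $u$ is harmonic away from the source and satisfies
\begin{equation}
 \langle T,\chi\rangle=\langle2\pi h\,u,E\chi\rangle,\qquad E=\nabla_\alpha^2+\partial_h^2+h^{-1}\partial_h .
 \label{pot}
\end{equation}
The four-dimensional Newton kernel is proportional to the inverse squared distance, so $u(\zeta,0)\propto\langle T,\Delta^{-1}\rangle=0$. Near $h=0$ we have $u=\sum_ju_j(\alpha)h^{2j}$ with $4(j+1)^2u_{j+1}=-\nabla_\alpha^2u_j$. All $u_j$ therefore vanish. By analyticity and connectedness, $u=0$ everywhere off $\Sigma$.

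Near $\vec w(\bk_0)$ only the term $i=1$ contributes. Take analytic coordinates $(\bk,t)$ in which the surface is $t=0$. The coefficient of $\partial_t^2$ in $E$ is non-zero, so higher $t$ derivatives can be eliminated:
\begin{equation}
 {\cal D}_1={\cal A}E+L_0+L_1\partial_t\qquad\mbox{at } t=0 .
 \label{div}
\end{equation}
Here $\cal A$ has order at most $27$. The operators $L_0$ and $L_1$ act in $\bk$ only, have real analytic coefficients and have orders at most $29$ and $28$. With $\top$ denoting the transpose, the distribution $\tilde u=2\pi hu-{\cal A}^\top[G\delta(t)]$ is supported on $t=0$, and (\ref{pot}) becomes
\[
 E^\top\tilde u=(L_0^\top G)\,\delta(t)-(L_1^\top G)\,\delta'(t).
\]
Locally $\tilde u$ is a finite sum of terms $\tilde u_j(\bk)\delta^{(j)}(t)$. A non-zero highest term would produce $\delta^{(j+2)}(t)$ on the left, which is absent on the right. Hence $\tilde u=0$ and
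\begin{equation}
 L_0^\top G=L_1^\top G=0\qquad\mbox{near }\bk_0 .
 \label{sys}
\end{equation}

We claim that this system is elliptic: the symbols $l_0(\be)$ and $l_1(\be)$ of orders $29$ and $28$ do not vanish together at $\bk_0$ for any real unit vector $\be$. Complete $\be$ by a complex $t$ component $\tau_0$ to a covector $(\eta,\eta_h)$ with $\eta^2+\eta_h^2=0$. We have $\eta_h\ne0$. Otherwise, since the surface is not vertical and $\be$ is real, $\eta$ would be real, non-zero and null. Equations (\ref{sym}) and (\ref{div}) give
\begin{equation}
 l_0(\be)+\tau_0\,l_1(\be)=-\frac{\eta_h^{29}}{2h}\,\Pi_1(\zeta_*,\bk_0),\qquad
 \zeta_*=\alpha-\frac{h\eta}{\eta_h}.
 \label{l}
\end{equation}
At $\zeta=\zeta_*$ one has $\Delta_1=0$ and $(\partial_\alpha,\partial_h)\Delta_1=(2h/\eta_h)(\eta,\eta_h)$. Thus $\lambda_1\Delta_1=\omega D_1$ vanishes at $\bk_0$, and its gradient in $\bk$ is a complex multiple of $\be$.

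Suppose first that $\omega(\zeta_*)=0$. The vector $\omega\vec n$, which is polynomial in $\zeta$, is then non-zero and null. Return to the Collins-Soper axes and use (\ref{w}). The gradient condition makes the $x,y$ part of this vector a complex multiple of a real vector, and $\omega D_1=0$ extends this to all three components. No non-zero null vector has this form. Hence $\omega\neq0$ and $\vec n$ is finite.

Since $\nabla_\bk D_1=2(\bk_1-\bp_1)$, we now have $\bp_1-\bk_1=\bk_2-\bp_2=\tau\be$ for some complex $\tau$. With $D_1=0$, equations (\ref{D}) and (\ref{g}) become
\begin{equation}
 m^2+\tau^2+a_1=0,\qquad
 \nu a_1=(k_1^2+2\tau\,\be\cdot\bk_1)(k_2^2-2\tau\,\be\cdot\bk_2).
\end{equation}
If $a_1$ vanished, then $\tau=\pm im$. The two factors on the right would have real parts $k_1^2>0$ and $k_2^2>0$, a contradiction. So $a_1\ne0$ because both gluons are off shell. By (\ref{res}) and (\ref{Pi}), the right side of (\ref{l}) is non-zero, as claimed.

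By (\ref{sys}), $G$ is annihilated near $\bk_0$ by $(L_0^\top)^2+\nabla_\bk^2(L_1^\top)^2$, whose symbol on unit vectors is $l_0^2+l_1^2>0$. Every distribution annihilated by an elliptic operator with analytic coefficients is an analytic function (\cite{19}, Theorem~8.6.1). As $\bk_0$ was arbitrary, $G$ is analytic on the plane with the points $0$ and $\bQ$ removed. This set is connected and $G$ vanishes at large $k$. Therefore $G=0$, which proves (B).

We turn now to the decays and cuts, and show that a finite signed quark distribution of bounded support vanishes on $V_i$ if its decay products vanish on $\Omega_i$. We use Titchmarsh's theorem\cite{20}: for two non-zero measures on the line with supports bounded below, the lower end of the support of their convolution is the sum of the two lower ends. The decay step is a uniqueness property of the type studied by John and by Volchkov\cite{21}. We derive the version needed here.

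Let $F$ be the hadron distribution. Suppose that $WF=0$ in the ball of radius $R$ around $v$, and that $F=0$ near the closed ball of radius $r_0$ around $v$. We show that $F=0$ in the ball of radius $r_0+R$. Radial smoothing over an arbitrarily small radius commutes with $W$, so we may take $F$ smooth. Put $\Phi(t)=\sinh t\,(S_{|t|}F)(v)$. The hyperbolic cosine law and the oddness of $\Phi$ give, for $t\ge0$,
\begin{equation}
 \sinh t\,(S_tWF)(v)=\int_0^{r_0}\frac{d\rho(r)}{2\sinh r}\int_{t-r}^{t+r}dt'\,\Phi(t').
\end{equation}
The right side is the convolution of $\Phi$ with a positive measure whose support is $[-r_0,r_0]$. Since $\Phi$ vanishes on that interval, the convolution of this measure with the restriction of $\Phi$ to $t>0$ vanishes for all $t<R$. Titchmarsh's theorem then gives $(S_tF)(v)=0$ for $t<r_0+R$.

The same holds for centres near $v$, with $R$ slightly reduced. Thus $\int dv'\,F(v')\,\chi(v'\cdot q)=0$ for any smooth $\chi$ whose support ends below $\cosh(r_0+R)$ and for all four-vectors $q$ near $v$, the length of $q$ being absorbed in $\chi$. Differentiating $j$ times in $q$, we get
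\[
 \int dv'\,F(v')\,v'^{\mu_1}\cdots v'^{\mu_j}\,\chi^{(j)}(v'\cdot v)=0 .
\]
Here $\chi^{(j)}$ is an arbitrary function of the same class. Polynomials are dense on compact sets, so $F=0$ in the ball of radius $r_0+R$.

Consider the set of $v\in\Omega_i$ for which $F$ vanishes near the closed ball of radius $r_0$ around $v$. It is open, and it is closed in $\Omega_i$ by the step just proved. It is non-empty because $\Omega_i$ is unbounded while hadron energies are bounded. So it is all of $\Omega_i$, and $F=0$ at distances less than $r_0$ from $\Omega_i$. Next, at fixed direction the fragmentation is a convolution in $-\ln|\vec p\,|$ with a measure whose support starts at zero. We integrate over directions with a test function and apply Titchmarsh's theorem again. It shows that the quark distribution vanishes on every truncated cone on which $F$ does, and hence on $V_i$\footnote{A decay treated in the collinear approximation, as for $b\to J/\psi+X$ in\cite{3}, is inverted in the same way as the fragmentation, on truncated cones inside the acceptance.}.

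Statement (A) now follows. The quark pair spectrum is symmetric under $p_1\leftrightarrow p_2$, so it does not matter which quark gives which particle. We apply the last result to the difference of the two predictions, one variable at a time, with the other integrated against a test function. The two quark pair spectra then agree on $V_1\times V_2$. For almost every visible $P$ they therefore agree on an open set of directions $\vec n$. Statement (B), with $G$ the difference of the two sides of (\ref{A1}), proves (\ref{A1}).

For positive densities, (\ref{A1}) says that the ratios $\tilde f/f$ at $(x_1,k_1)$ and $(x_2,k_2)$ have product one on the region $|k_1-k_2|<Q<k_1+k_2$, $k_i<k_{\max}$. Each ratio is then constant on every rectangle inside this region. The region is convex, and its projection on either axis is the whole interval $(0,k_{\max})$. This gives (\ref{A2}) and completes the proof.

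Statement (B) also provides a linear reconstruction at the quark level. Let $\cal H$ be the map $G\mapsto I$ from square-integrable functions on a disc in $\bk$ to those on the accessible part of the sphere. It is bounded and injective, so the spectral theorem gives
\begin{equation}
 f(x_1,k_1^2,\mu^2)\,f(x_2,k_2^2,\mu^2)=\lim_{\varepsilon\to+0}\,({\cal H}^\dagger{\cal H}+\varepsilon)^{-1}{\cal H}^\dagger I
 \label{inv}
\end{equation}
in the mean square, where $I$ is now the integral in (\ref{xs}). If a single-gluon background is present, one first projects the quadratic polynomials out of $I$ and $\cal H$. The right side of (\ref{inv}) does not use the product form of the left side. The factorization of the two-gluon distribution can therefore itself be tested.

Lastly, we ask whether the customary observables would have been enough. Given any density, define its mirror image at fixed $s$ by
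\begin{equation}
 \tilde f(x,k^2,\mu^2)=f\big(\mu^2/(xs),\,k^2,\,\mu^2\big).
 \label{mirror}
\end{equation}
For $\mu^2=x_1x_2s$, this exchanges the $k_T$ distributions of the small-$x$ and large-$x$ gluons. Under the simultaneous replacements $\bk_1\leftrightarrow\bk_2$ and $n_z\to-n_z$, equations (\ref{D})--(\ref{w}) give $z\leftrightarrow z'$, $a_1\leftrightarrow a_2$, $D_1\leftrightarrow D_2$ and $\gamma\to-\gamma$. So $H$ is invariant, and
\begin{equation}
 d\tilde\sigma(P;n_x,n_y,n_z)=d\sigma(P;n_x,n_y,-n_z).
\end{equation}
The reflection preserves $P$, $\bp_1$ and $\bp_2$ and reverses $y_1-y_2$. Thus {\it $f$ and $\tilde f$ give exactly the same joint quark-level distribution in $\bp_1$, $\bp_2$, $|y_1-y_2|$, $M$ and $Y$.} This covers $\Delta\phi$, $\Delta R$, the transverse momentum asymmetry and $Q/M$, in arbitrary bins of pair mass and rapidity. The spectra proposed in\cite{6} can therefore fix the density only with further input, such as an evolution equation. In the measured spectra the degeneracy is lifted only indirectly, for example by decay smearing and by the dependence of the cuts on individual rapidities.

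A direct probe must be odd in $n_z$. By (\ref{CS}), the sign of $n_xn_z$ is that of $(|\bp_1|-|\bp_2|)(y_1-y_2)$. One should thus record, at fixed pair rapidity, whether the harder quark is also the more forward one. The size of this effect has a closed form for $m,Q\ll M$ at fixed $\theta\ne0,\pi$. Using (\ref{g}), we write
\[
 X_1=\frac{g_1k_2^2+g_2k_1^2-2\,\bk_1\cdot\bk_2\,(\nu-D_1-g_1-g_2)}{\nu M^2}-\frac{g_1g_2}{\nu D_1},
\]
and $X_2$ follows by $\vec n\to-\vec n$. Set $M=1$, $c=\cos\theta$, ${\mathbf n}=(n_x,n_y)$, $\delta=\boldsymbol\kappa\cdot{\mathbf n}$ and $\Psi=\phi_1+\phi_2-2\phi$, where $\phi_i$ is the azimuth of $\bk_i$. Through first order in $\epsilon=\max(m,k_1,k_2)/M$ we have $z-z'=c$, $D_{1,2}=(1\mp c)/2\mp\delta$ and
\[
 \frac{X_{1,2}}{k_1k_2}=(1\pm c)\cos\Psi\pm\left[J+2\delta\,\frac{1\pm c}{1\mp c}\cos\Psi\right],\qquad
 J=\frac{{\mathbf n}\cdot(k_2^2\,\bk_1-k_1^2\,\bk_2)}{k_1k_2}.
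\]
Substitution into (\ref{H}) gives, to the same order,
\begin{equation}
\begin{aligned}
 H_a&=\frac4{\sin^2\theta}-4\cos^2\Psi+\frac{16c\,\delta}{\sin^2\theta}\left(\frac1{\sin^2\theta}-2\cos^2\Psi\right),\\
 H_n&=\frac{1+c^2}2\,H_a-4c\cos\Psi\,(J+2\delta\cos\Psi).
\end{aligned}
\end{equation}
Since $J+2\delta\cos\Psi=2\sin\theta\,(\kappa_x\sin\phi-\kappa_y\cos\phi)\sin\Psi$, the last term contains only the third and fifth harmonics of $\phi$. The colour factor therefore cancels in the first moment. The azimuthal averages of $H_a$ and $H_a\cos\phi$ are $2(1+c^2)/\sin^2\theta$ and $8c^3\kappa_x/\sin^3\theta$, and $\kappa_x=(k_1^2-k_2^2)/2Q$. At fixed $P$ and $\theta$, gluon fusion thus gives
\begin{equation}
 \langle\cos\phi\rangle=\frac{2\cos^3\theta}{\sin\theta\,(1+\cos^2\theta)}\;
 \frac{\langle k_1^2-k_2^2\rangle}{MQ}+O\big(\langle\epsilon^3\rangle\big).
 \label{asym}
\end{equation}
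The averages on the right are taken with the weight $f(x_1,k_1^2,\mu^2)f(x_2,k_2^2,\mu^2)$ at fixed $\bQ$. Second-order terms do not contribute, because invariance under reversal of all transverse vectors makes them even in ${\mathbf n}$. The region of large $k_i$ is covered by the remainder, since $D_i\ge a_i$ keeps $M^4H$ bounded at fixed $\theta$.

Equation (\ref{asym}) is a gluon-fusion counterpart of the Cahn effect, which is known in semi-inclusive deep inelastic scattering and Drell-Yan production\cite{22}. The asymmetry changes sign under (\ref{mirror}). If one gluon supplies all of $\bQ$, its magnitude at $\theta=45^\circ$ is $2Q/(3M)$, or about $7\%$ at $Q/M=0.1$, before decay smearing.

In summary, we have proved that the fully differential fiducial cross section of non-prompt $J/\psi+\mu$ or $J/\psi+J/\psi$ production determines the $k_T$ dependence of the gluon density in each proton, at the values of $x$ and $\mu$ reached by visible pairs. The usual quark-level spectra do not, and the asymmetry (\ref{asym}) probes the ambiguity we found in them. These statements hold within the leading-order formula (\ref{xs}) with known fragmentation and decay spectra. They do not cover loop corrections, recoil from radiation off the $b$ quarks, or a factorization scale that varies with $\vec n$. The operator $\cal H$ is compact, so (\ref{inv}) amplifies noise and finite statistics will give only finite resolution, which we have not estimated. An application will require multi-differential data, including the signed correlation between the transverse momentum and rapidity differences, beyond the histograms published in\cite{1,2}.

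\begin{thebibliography}{99}
\bibitem{1} ATLAS Collaboration, JHEP {\bf 11}, 062 (2017), arXiv:1705.03374.
\bibitem{2} LHCb Collaboration, JHEP {\bf 11}, 030 (2017).
\bibitem{3} S.P.~Baranov, A.V.~Lipatov, M.A.~Malyshev, arXiv:1808.06233.
\bibitem{4} S.~Catani, M.~Ciafaloni, F.~Hautmann, Nucl. Phys. B {\bf 366}, 135 (1991).
\bibitem{5} J.C.~Collins, R.K.~Ellis, Nucl. Phys. B {\bf 360}, 3 (1991);\\
 R.D.~Ball, R.K.~Ellis, arXiv:hep-ph/0101199.
\bibitem{6} S.P.~Baranov, H.~Jung, A.V.~Lipatov, M.A.~Malyshev, arXiv:1609.03546.
\bibitem{7} J.~Mazzitelli, A.~Ratti, M.~Wiesemann, G.~Zanderighi, arXiv:2302.01645;\\
 M.~Czakon, T.~Generet, A.~Mitov, R.~Poncelet, arXiv:2411.09684.
\bibitem{8} Z.~Gao, C.~Marquet, Y.~Shi, B.-W.~Xiao, arXiv:2605.01527;\\
 F.~Salazar, B.~Schenke, W.~Zhao, arXiv:2611.15897.
\bibitem{9} M.~Malyshev, A.~Lipatov, G.~Lykasov, arXiv:2611.25910;\\
 D.~Boer et al., arXiv:2609.01000.
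\bibitem{10} V.~Bertone, H.~Dutrieux, C.~Mezrag, H.~Moutarde, P.~Sznajder, Phys. Rev. D {\bf 103}, 114019 (2021).
\bibitem{11} M.~Zaccheddu et al., arXiv:2605.06606.
\bibitem{12} H.~H\"anninen, A.~Kykk\"anen, H.~Schl\"uter, arXiv:2509.05005.
\bibitem{13} H.~H\"anninen, J.~Ilmavirta, A.~Kykk\"anen, arXiv:2612.30681.
\bibitem{14} J.C.~Collins, D.E.~Soper, Phys. Rev. D {\bf 16}, 2219 (1977).
\bibitem{15} F.~Hautmann, H.~Jung, Nucl. Phys. B {\bf 883}, 1 (2014);\\
 S.P.~Baranov, H.~Jung, A.V.~Lipatov, M.A.~Malyshev, arXiv:1708.07079.
\bibitem{16} C.~Peterson, D.~Schlatter, I.~Schmitt, P.~Zerwas, Phys. Rev. D {\bf 27}, 105 (1983).
\bibitem{17} A.~Weinstein, Bull. Amer. Math. Soc. {\bf 59}, 20 (1953).
\bibitem{18} J.~Boman, E.T.~Quinto, Duke Math. J. {\bf 55}, 943 (1987).
\bibitem{19} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I}, Springer (1990).
\bibitem{20} E.C.~Titchmarsh, Proc. London Math. Soc. {\bf 25}, 283 (1926); see also\cite{19}, Section~4.3.
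\bibitem{21} F.~John, {\it Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience (1955);\\
 V.V.~Volchkov, Izv. Math. {\bf 65}, 207 (2001).
\bibitem{22} R.N.~Cahn, Phys. Lett. B {\bf 78}, 269 (1978);\\
 P.~Schweitzer, T.~Teckentrup, A.~Metz, arXiv:1003.2190;\\
 M.~Boglione, S.~Melis, arXiv:1103.2084.
\end{thebibliography}

\end{document}
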